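\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand\as{\alpha_{\mathrm{S}}}
\newcommand\ms{\ensuremath{\overline{\rm MS}}}
\newcommand\FP{\mathop{\rm FP}}
\newcommand\Ord{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf Top-quark mass scheme uncertainties in Higgs boson\\[2mm]
production beyond NNLO: the $t\bar t$ threshold}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The on-shell and \ms{} predictions for off-shell Higgs boson production in gluon fusion have been compared up to next-to-next-to-leading order (NNLO), and they differ most near the $t\bar t$ threshold. We study this region to all orders in QCD. We resum the $gg\to H$ form factor at NNLO in the non-relativistic expansion, one order beyond previous results. The formula contains a colour-octet term that had been expected to be absent. With it we obtain in closed form a three-loop coefficient that was known numerically, in agreement with all ten published digits. We then derive every term of the four-loop form factor whose mass derivative is unbounded at threshold. This determines the scheme difference in the threshold region at N$^3$LO, in the soft-virtual approximation, up to $\Ord(\as^4)$ relative to the Born cross section. We show that the fixed-order \ms{} cross section is unbounded at NNLO and not integrable at N$^3$LO. Finally, we construct matched N$^n$LO form factors, $n=2,3$, whose scheme dependence is $\Ord(\as^{n+1})$ uniformly across the threshold.
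\end{abstract}

\section{Introduction}

Measurements of the Higgs boson width and self coupling at the LHC both involve a Higgs boson far from its mass shell. Such a state is produced mainly in gluon fusion through a top-quark loop, and its virtuality $m_H^*$ is often comparable to twice the top-quark mass. The loop must then be kept with its full mass dependence.

The $gg\to H$ form factor is known with this dependence at two~\cite{Spira} and three loops~\cite{HPU,CN}. At four loops an expansion for large top-quark mass is available~\cite{DHS}, which does not apply near or above the $t\bar t$ threshold.

A truncated prediction depends on whether the mass is renormalized on shell (OS) or in the \ms{} scheme, and at next-to-leading order (NLO) the dependence is large~\cite{Baglio}. Mazzitelli~\cite{Maz} carried the comparison to NNLO in the soft-virtual (SV) approximation and found that the difference decreases from order to order. The largest remaining differences were found near the threshold: 13\% and 27\% for the scales $m_H^*/2$ and $m_H^*$. Since then, mass logarithms at high energy have been resummed for single~\cite{LNSW} and double~\cite{JJSU} Higgs boson production. Ref.~\cite{DelPio} proposed, for Higgs boson pairs at NLO, a dynamical mass scheme that keeps the threshold at its physical position. It left Coulomb resummation for future work.

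Near threshold the appropriate counting is $\as\sim t$, where $|t|$ is the top-quark velocity. We denote its successive orders by nrLO, nrNLO and nrNNLO; each contains all loop orders. The leading resummation goes back to work on $H\to\gamma\gamma$~\cite{MSY}. The closest earlier result is that of Gr\"ober, Maier and Rauh~\cite{GMR}. Using the $P$-wave Green function of ref.~\cite{BPR} (see also ref.~\cite{PP}), they obtained the gluon-fusion amplitudes at nrNLO, together with the one- and two-loop terms at nrNNLO. They left the rest of nrNNLO open and argued that ultrasoft gluons do not contribute to it.

Here we complete the nrNNLO result for $gg\to H$ and use it to take the scheme comparison beyond NNLO. Ultrasoft gluons turn out to contribute, through a colour-octet $^3S_1$ pair. The mixing of this state with $P$ waves is known in quarkonium production~\cite{MWZ,Ozcelik}; we compute its effect on the form factor, including Coulomb exchange. Our main results are the resummed form factor in eq.~\eqref{eq:main}, its four-loop term in eq.~\eqref{eq:four}, and the bound in eq.~\eqref{eq:bound}. The work is analytic, and the top quark is treated as stable, as in ref.~\cite{Maz}.

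Section~\ref{sec:calc} contains the derivation and its checks. Section~\ref{sec:res} gives the consequences for the scheme uncertainty and a remark on Higgs boson pairs. We conclude in section~\ref{sec:conc}.

\section{Technical aspects of the resummation}
\label{sec:calc}

Let $M$ be the pole mass and $s=(m_H^*)^2$. We use $a_s=\as(\mu)/\pi$ with $n_l$ massless flavours, and
\begin{equation}
t^2=1-\frac{s+i0}{4M^2},\qquad k=Mt,\qquad E=\sqrt s-2M,\qquad
\ell=\ln t^2,\qquad L=\ln\frac{\mu^2}{4k^2}.
\end{equation}
The infrared-subtracted form factor $F=\sum_n a_s^nF^{(n)}$ is $F_\triangle^{\rm fin}$ of ref.~\cite{DGMRS}, or $4\,{\cal C}_I$ of ref.~\cite{CN}. The coefficient $F^{(n)}$ has $n+1$ loops, and $F^{(0)}=2$ at threshold. We write $\doteq$ for equality up to terms analytic in $t^2$ at $t=0$. For $\mu^2=-s$ the known expansions are~\cite{GMR,DGMRS,CN}
\begin{align}
F^{(0)}&\doteq 2\pi t^3+\frac{13\pi}{3}t^5+\dots,\nonumber\\
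F^{(1)}&\doteq \frac{4\pi^2}{3}t^2\ell-\frac{\pi}{36}(124+15\pi^2)\,t^3+\frac{8\pi^2}{9}t^4\ell+\dots,\label{eq:known}\\
F^{(2)}&\doteq-\frac{8\pi^3}{27}(3+\pi^2)\,t
+\frac{\pi^2}{54}\Big[(458-15\pi^2-44n_l-18i\pi b_0)\ell-9b_0\ell^2\Big]t^2\nonumber\\
&\quad+2\pi(f_0+f_1\ell)\,t^3+\dots,\nonumber
\end{align}
with $b_0=11-2n_l/3$. For $n_l=0$, appendix~B of ref.~\cite{CN} gives
\begin{equation}
\frac\pi2f_0=-20.55378026+133.7985485\,i,\qquad \frac\pi2f_1=-26.60436928 .
\label{eq:CN}
\end{equation}
The light-quark part of $F^{(2)}$ is known analytically~\cite{HPU}. We keep $f_0$ as a symbol for this three-loop input, and derive the $n_l$ dependence of $f_1$ below.

We will show that at nrNNLO, that is, up to terms $a_s^nt^{6-n}$ times logarithms,
\begin{equation}
\boxed{\;F\doteq N\equiv2\pi\Big[\Big(1+c_1a_s+c_2a_s^2+\frac{13}{6}t^2\Big)(G_C+G_V)+c_8\,a_s^2\,U\Big].\;}
\label{eq:main}
\end{equation}
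The functions $G_C$, $G_V$ and $U$ are given in eqs.~\eqref{eq:GC}, \eqref{eq:GV} and \eqref{eq:U}, and the constants in eqs.~\eqref{eq:c12} and \eqref{eq:c8}.

\paragraph{Power counting.}
We start from the effective-theory factorization of ref.~\cite{GMR}. Hard loops are analytic in $t^2$. The non-analytic terms come from a non-relativistic pair that is created and annihilated by local operators. The Higgs boson couples to the colour-singlet $^3P_0$ state, whose propagation gives the leading term, of order $t^3$.

Collinear and ultrasoft loops that do not touch the pair are scaleless. The monopole coupling of ultrasoft gluons vanishes for a singlet and cannot turn an octet into a singlet. A gluon emitted and reabsorbed by the pair therefore needs two dipole vertices. It has relative order $\as t^2$, which is beyond nrNNLO.

A single dipole vertex is possible if the gluon is emitted by an incoming gluon. Rotational invariance does not remove this term, because the beam axis supplies a direction. The exchange costs $\as t$, conserves the spin of the pair, and changes its orbital angular momentum by one unit. The pair must thus be created as a $^3S_1$ octet, which gains a factor $1/t$ over a $P$ wave. That production amplitude vanishes at tree level and costs one more power of $\as$. The total relative order is $\as^2$, so the term belongs to nrNNLO. Magnetic and quadrupole transitions, $D$ waves and non-eikonal emission start at $\as t^2$, and a further ultrasoft loop at $\as^3$. Hence only the singlet Green function and this octet term are needed.

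\paragraph{The singlet Green function.}
Set $V=-C_F\as/r$. We insert $\bm L^2=2$, $\bm L\cdot\bm S=-2$ and $S_{12}=-4$ in the standard nrNNLO Hamiltonian~\cite{BPSV}. Its contact terms do not act on $P$ waves, and we get
\begin{equation}
H=\frac{p^2}{M}+V_s-\frac{p^4}{4M^3}+\frac{\{V,p^2\}}{2M^2}-\frac{C_FC_A\as^2}{2Mr^2}-\frac{3C_F\as}{M^2r^3}.
\end{equation}
In momentum space the static potential $V_s$ is the Coulomb potential times~\cite{Schroder}
\begin{equation}
1+\frac{a_s}{4}(a_1+b_0L_q)+\frac{a_s^2}{16}\big[a_2+(2a_1b_0+b_1)L_q+b_0^2L_q^2\big],
\qquad L_q=\ln\frac{\mu^2}{\bm q^2}.
\label{eq:static}
\end{equation}
Here $a_1=31/3-10n_l/9$, $b_1=102-38n_l/3$, and $a_2=155.84$ for $n_l=5$.

We simplify $H$ with the equations of motion, following the idea used for $S$ waves in ref.~\cite{MY}. On reduced radial functions let $D=p^2/M+V-E$, with $p^2=-\partial_r^2+2/r^2$. Then
\begin{equation}
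p^2=M(D+E-V),\qquad \frac1{r^3}=\frac M4\Big(\frac{C_F\as}{r^2}-[\partial_r,D]\Big).
\end{equation}
Substituting these identities gives, to our accuracy,
\begin{equation}
H-E=(1+S+T)(H'-E)(1+S-T),\qquad S=\frac{3V-E-D/2}{4M},\quad T=\frac{3C_F\as}{4M}\partial_r,
\end{equation}
where
\begin{equation}
H'=\frac{p^2}{M}+V_s+\frac1M\Big(-\frac{E^2}{4}+\frac32EV-2V^2\Big)-\frac{C_FC_A\as^2}{2Mr^2}.
\end{equation}
This is a Coulomb problem with a shifted angular momentum $l=1+\delta$:
\begin{gather}
M(H'-E)=-\partial_r^2+\frac{l(l+1)}{r^2}+k^2-\frac{2k\lambda}{r}+v(r),\qquad v=M(V_s-V),\label{eq:radial}\\
\lambda=\frac{C_F\as}{2t}\Big(1-\frac32t^2\Big),\qquad
\delta=-\as^2\Big(\frac23C_F^2+\frac16C_FC_A\Big)=-\frac{50\pi^2}{27}a_s^2 .
\end{gather}

Let $u_+$ and $u_-$ be the series solutions of $(H'-E)u=0$ that start with $r^{l+1}$ and $r^{-l}$. Their coefficients are polynomials in $E$. Write the solution that decays at infinity as $u=u_-+\frac13M^{2l+1}G\,u_+$. The Green function is a constant times $u_+(r_<)u(r_>)$, so its non-analytic part is proportional to $G\,u_+(r)u_+(r')$. The hard vertices and the operators $S$ and $T$ are local and analytic in $E$. They act on $u_+$ at $r\sim1/M$ and only multiply $G$ by a power series in $a_s$ and $t^2$. This is the first term of eq.~\eqref{eq:main}, with $G\doteq G_C+G_V$. The short-distance regularization affects only $c_2$, which we will fix by matching.

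For $v=0$ the decaying solution is the Whittaker function $W_{\lambda,l+1/2}(2kr)$. The ratio of its $u_+$ and $u_-$ components is
\begin{equation}
(2k)^{2l+1}\frac{\Gamma(-2l-1)\,\Gamma(l+1-\lambda)}{\Gamma(2l+1)\,\Gamma(-l-\lambda)}.
\end{equation}
Up to a constant factor $1+\Ord(\delta)$, which goes into $c_2$, this gives
\begin{equation}
G=\frac{t^{3+2\delta}}{\delta}\,P(\lambda+\delta)\,\frac{\Gamma(2-\lambda+\delta)}{\Gamma(2-\lambda-\delta)}\,e^{-2\delta\psi(2)},
\qquad P(x)=x(1-x^2).
\end{equation}
Since $\lambda t$ is analytic in $t^2$, so are $\lambda t^3$ and the pole term $t^3P(\lambda)/\delta$. Expanding through first order in $\delta$, with $X=\ln t+\psi(2-\lambda)-\psi(2)$, we obtain
\begin{equation}
G_C=t^3\Big\{1-3\lambda^2+2\lambda(1-\lambda^2)X+2\delta\big[(1-3\lambda^2)X+\lambda(1-\lambda^2)X^2\big]\Big\}.
\label{eq:GC}
\end{equation}
Using $\psi'(2)=\zeta_2-1$, its expansion through $\as^3$ is
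\begin{equation}
G_C\doteq t^3\Big[1+\lambda\ell-(1+2\zeta_2)\lambda^2-\lambda^3\ell+\delta\ell+\tfrac12\delta\lambda\ell^2\Big].
\label{eq:GCexp}
\end{equation}

To include $v$ we may set $\delta=0$. The unperturbed solution, normalized to $1/r$ at the origin, is
\begin{equation}
u=k\,\Gamma(2-\lambda)W_{\lambda,3/2}(2kr)=k(2kr)^2e^{-kr}\int_0^\infty dy\,e^{-2kry}\,y^{1-\lambda}(1+y)^{1+\lambda}.
\label{eq:u}
\end{equation}
The logarithmic derivative $Y$ of the perturbed solution obeys a Riccati equation. Its first two corrections satisfy $(u^2Y_1)'=vu^2$ and $(u^2Y_2)'=-u^2Y_1^2$. Up to a polynomial in $k^2$, $M^3G$ is the coefficient of $r^2$ in $Y$. Therefore
\begin{equation}
M^3G_V=\FP\int_0^\infty dr\,\bigg[-vu^2+\frac1{u^2}\Big(\int_r^\infty dr'\,vu^2\Big)^2\bigg].
\label{eq:GV}
\end{equation}
The finite part FP discards powers and logarithms of the lower limit, whose coefficients are polynomials in $k^2$. Only the one-loop potential is needed in the second term, which starts at five loops.

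For the four-loop expansion, consider the insertion of the Coulomb potential times $(\mu/|\bm q|)^x$,
\begin{equation}
v_x(r)=-\frac{2k\lambda}{r}\,\frac{(\mu r)^x}{\Gamma(1+x)\cos(\pi x/2)}.
\end{equation}
Each power of $L_q$ is generated by $2\partial_x$ at $x=0$, and continuation in $x$ implements FP. We expand eq.~\eqref{eq:u} to first order in $\lambda$, integrate over $r$, and set $\xi=1/(1+y)$. The contribution to $G_V$ is
\begin{equation}
\frac{2\lambda t^3e^{xL/2}}{\cos(\pi x/2)}\bigg\{\frac{x+2}{x(x-2)}+2\lambda\big[2I(x-2)+(1+x)I(x-1)\big]+\Ord(\lambda^2)\bigg\},
\end{equation}
where
\begin{equation}
I(b)=-\int_0^1d\xi\,\xi^{b-1}(1-\xi)\ln(1-\xi)=\frac{\psi(b+1)+\gamma_E}{b(b+1)}-\frac1{(b+1)^2}.
\end{equation}
The square bracket equals $-(\frac12+\zeta_2)-(\frac54+\zeta_2-\zeta_3)x+\Ord(x^2)$. The powers of $L_q$ in the correction terms of eq.~\eqref{eq:static} thus contribute as follows:
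\begin{align}
1&\to-\lambda t^3Q_0-2\lambda^2t^3(1+2\zeta_2),\nonumber\\
L_q&\to-\lambda t^3Q_1-2\lambda^2t^3\big[(1+2\zeta_2)L+5+4\zeta_2-4\zeta_3\big],\label{eq:rules}\\
L_q^2&\to-\lambda t^3Q_2+\Ord(\lambda^2),\nonumber
\end{align}
with
\begin{equation}
Q_0=L,\qquad Q_1=\tfrac12L^2+2L,\qquad Q_2=\tfrac13L^3+2L^2+(4+\pi^2)L .
\end{equation}

\paragraph{The octet term.}
Take the gluons along the $z$ axis with a common linear polarization, averaged over its two values. This is the state that couples to the Higgs boson. Let the quark have momentum $\bm p$, velocity $\beta$ and polar angle $\theta$, and let $\bm J$ be the spatial vector current formed from the two outgoing spinors. With $D_\mu=\partial_\mu-igA_\mu$, the tree amplitude is
\begin{equation}
{\cal M}_0=\frac{2g^2}{s}\,\bm p\cdot\bm J\;\frac{\{T^a,T^b\}+\beta\cos\theta\,[T^a,T^b]}{1-\beta^2\cos^2\theta}.
\label{eq:tree}
\end{equation}
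It includes the $s$-channel diagram ${\cal M}_s=-g^2[T^a,T^b]J_z/\sqrt s$. At threshold the singlet part of ${\cal M}_0$ and the one-loop $^3S_1$ octet amplitude are
\begin{equation}
{\cal M}_P=g^2\frac{\delta^{ab}}{N_c}\frac{\bm p\cdot\bm J}{2M^2},\qquad
{\cal M}_8=g^2a_sh_8\,[T^a,T^b]\frac{J_z}{2M}.
\end{equation}
The second equation defines the number $h_8$.

Now let the incoming gluons emit a transverse gluon with energy $\omega$, polar angle $\vartheta$, colour $c$ and polarization $\bm\epsilon$. After projection on $\delta^{ab}$, the two eikonal factors amount to the replacement
\begin{equation}
[T^a,T^b]\to-g\,\delta^{ab}\,\frac{C_A\,T^c}{N_c^2-1}\,\frac{2\epsilon_z^*}{\omega\sin^2\vartheta}
\end{equation}
in ${\cal M}_8$. The pair propagates with $(E-\omega-H_o)^{-1}$, where $H_o=p^2/M+\as/(2N_cr)$. It then absorbs the gluon through the dipole vertex $ig\omega\,\bm r\cdot\bm\epsilon\,T^c$. The polarization sum and azimuthal average give $r_z\sin^2\vartheta$, which cancels the collinear singularity. The colour factor is $C_AC_F/(N_c^2-1)=1/2$. We obtain the following source for the singlet pair:
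\begin{equation}
{\cal M}_{\rm us}=g^2a_s^2h_8\,\delta^{ab}\frac{J_z}{2M}\;ir_z\int_0^{\omega_{\max}}\frac{\omega\,d\omega}{H_o-E+\omega}\,|\bm r=0\rangle .
\label{eq:us}
\end{equation}
For a free pair, the logarithmic part of $ir_z\int(\dots)$ is $(2p_z/M)\ln[\omega_{\max}/(Mt^2)]$. The $^3P_0$ projection sends $p_zJ_z$ to $\bm p\cdot\bm J/3$. Relative to ${\cal M}_P$, the coefficient of $a_s^2\ell$ is therefore
\begin{equation}
c_8=-\tfrac23N_c\,h_8=-2h_8 .
\label{eq:c8h8}
\end{equation}

Propagating the source~\eqref{eq:us} to the Higgs vertex gives an overlap of the singlet $P$ wave~\eqref{eq:u} with an octet $S$ wave. With $k'^2=k^2+M\omega$ and $k'\lambda'=-k\lambda/8$, the latter is
\begin{equation}
u_o=2k'r\,e^{-k'r}\int_0^\infty dy\,e^{-2k'ry}\,y^{-\lambda'}(1+y)^{\lambda'}.
\end{equation}
In the normalization $U=t^3\ell+\Ord(\as)$ required by eq.~\eqref{eq:c8h8},
\begin{equation}
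U=-\frac1{M^3}\FP\int_k^Kdk'\,k'(k'^2-k^2)\,\Phi,\qquad \Phi=\int_0^\infty dr\,r\,u\,u_o .
\label{eq:U}
\end{equation}
The behaviour for $K\to\infty$ follows from the small-$r$ expansion of $u$. Its first non-analytic coefficient is $M^3G_C/3$, which contributes $2M^3G_C/k'^4$ to $\Phi$. All divergences are thus analytic in $t^2$, except for a multiple of $G_C\ln K$ that renormalizes $c_2$. We define FP here by dropping powers of $K$ and setting $\ln(K/2M)=-5/6$.

To expand $U$, put $q=k'/k$, $\eta=1+2y$ and $\Lambda=\ln\frac{\eta+1}{\eta-1}$. The $r$ integral gives
\begin{equation}
k\Phi=\frac{q+2}{(q+1)^2}+\lambda\Big(\phi_s-\frac18\phi_o\Big)+\Ord(\lambda^2),
\end{equation}
where
\begin{align}
\phi_s&=3\int_1^\infty d\eta\,\frac{(\eta^2-1)\Lambda}{(q+\eta)^4}=\frac1{q^2-1}-\frac{4}{(q^2-1)^2}\ln\frac{q+1}{2},\\
\phi_o&=\int_1^\infty d\eta\,\frac{(q\eta+3)\Lambda}{(q\eta+1)^3}=\frac{2\ln2}{q^2}-\frac{1+2\ln2}{q^4}+\Ord(q^{-5}).
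\end{align}
At order $\lambda^0$ we find $U=-t^3[2\ln(K/2k)+5/3]=t^3\ell$. At order $\lambda$ the prefactor $\lambda t^3$ is analytic, so only the $1/q$ terms of $q(q^2-1)k\Phi$ at large $q$ matter. Their coefficient is $\lambda[-4\ln(q/2)+(1+4\ln2)/8]$. Hence
\begin{equation}
U\doteq t^3\Big[\ell+\lambda\big(\tfrac12\ell^2+w\ell\big)+\Ord(\lambda^2)\Big],\qquad w=\frac53+\frac{1+4\ln2}{16}.
\label{eq:Uexp}
\end{equation}

\paragraph{Constants and checks.}
The factors $2\pi$ and $13/6$ in eq.~\eqref{eq:main} follow from $F^{(0)}$. The $t^3$ terms of $F^{(1)}$ and $F^{(2)}$ give, for $\mu^2=-s$,
\begin{equation}
c_1=-\frac{124+15\pi^2}{72},\qquad c_2=f_0-\frac{10\pi^2}{27}(1+2\zeta_2),\qquad c_8=f_1+\frac{50\pi^2}{27}.
\label{eq:c12}
\end{equation}
With no further freedom, eqs.~\eqref{eq:GCexp} and \eqref{eq:rules} reproduce all the other terms in eq.~\eqref{eq:known}. In particular, the two-loop $t^4\ell$ term tests the relativistic correction to $\lambda$.

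Light quarks enter $h_8$ only through the vertex and propagator of ${\cal M}_s$, since the renormalization of the coupling and of the external fields multiplies a vanishing tree amplitude. Give one quark a mass $m_q$, and write its effect as a factor $1+\rho(s)$ on ${\cal M}_s$. Decoupling implies $\rho(0)=0$. The cut is eq.~\eqref{eq:tree} for this quark, times the annihilation amplitude $-g^2\,T^d\otimes T^d\,\bm J^*\!\cdot\bm J_{\rm top}/s$. With $\sum J_iJ_j^*=2s\,\delta_{ij}-8p_ip_j$ and the phase space $\beta/8\pi$, one finds
\begin{equation}
{\rm Im}\,\rho=\frac{\as}{4}(1-\beta^2)({\rm artanh}\,\beta-\beta).
\end{equation}
For $m_q\to0$ the once-subtracted dispersion relation gives
\begin{equation}
\rho=-\frac1\pi\int\frac{ds'}{s'}\,{\rm Im}\,\rho=-\frac{a_s}{2}\int_0^1d\beta\,\beta\,({\rm artanh}\,\beta-\beta)=-\frac{a_s}{12}.
\end{equation}
Each light flavour therefore adds $1/12$ to $h_8$. Combining this with eqs.~\eqref{eq:CN}, \eqref{eq:c8h8} and \eqref{eq:c12}, we have
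\begin{equation}
c_8=1.34017767-\frac{n_l}{6},\qquad h_8\big|_{n_l=3}=-0.42008884 .
\label{eq:c8num}
\end{equation}
Without the octet term, $c_8$ would have to vanish.

Equation~\eqref{eq:c8num} can be tested independently. Ma, Wang and Zhao computed the one-loop octet amplitude for quarkonium production. Their constant ${\cal F}_8$, defined in eq.~(17) of ref.~\cite{MWZ}, equals $4\as^2h_8$ up to a conventional phase. Their result corresponds to
\begin{equation}
h_8=\frac1{12}\Big(17-14\ln2-\frac{5\pi^2}{4}\Big)=-0.42008884 .
\end{equation}
They do not state $n_l$, but the value agrees with ours for $n_l=3$, as is appropriate for charm. The agreement tests $\delta$, the normalization of the ultrasoft term, and the absence of other sources of $a_s^2t^3\ell$. It also provides the closed forms
\begin{equation}
c_8=\frac16\Big(14\ln2+\frac{5\pi^2}{4}-14-n_l\Big),\qquad f_1=c_8-\frac{50\pi^2}{27},
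\label{eq:c8}
\end{equation}
which reproduce all ten digits of $f_1$ in eq.~\eqref{eq:CN}. This completes the derivation of eq.~\eqref{eq:main}.

\section{Results for the scheme uncertainty}
\label{sec:res}

We begin with the four-loop form factor. Inserting eqs.~\eqref{eq:GCexp}, \eqref{eq:rules} and \eqref{eq:Uexp} in eq.~\eqref{eq:main} and collecting the terms of order $a_s^3$, we obtain
\begin{align}
F^{(3)}={}&-\frac{16\pi^4}{27}\,\ell
-\frac{4\pi^3}{9}\,t\,\Big[(1+2\zeta_2)(2c_1+a_1+b_0L)+b_0(5+4\zeta_2-4\zeta_3)\Big]\nonumber\\
&+\frac{4\pi^2}{3}\,t^2\bigg\{\frac{f_1}{2}\ell^2+\Big(f_0+\frac{2\pi^2}{3}-\frac{10\pi^4}{81}+wc_8\Big)\ell
-\frac{c_1}{4}(a_1Q_0+b_0Q_1)\nonumber\\
&\hspace{2cm}-\frac1{16}\Big[a_2Q_0+(2a_1b_0+b_1)Q_1+b_0^2Q_2\Big]\bigg\}\nonumber\\
&+A_0+A_1t^2+\Ord(t^3\ell^j).
\label{eq:four}
\end{align}
The first line is implicit in the nrNLO results of refs.~\cite{GMR,BPR}. The terms in braces are new. The hard constants $A_0$ and $A_1$ are not determined by our calculation. The last line has a bounded derivative with respect to $t^2$, so the explicit terms account for every singularity of $\partial F^{(3)}/\partial M$ at threshold.

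The explicit terms do not depend on the finite part of the infrared subtraction at this order, which multiplies $F^{(0)}$. They hold for any $\mu$ if $c_1$ and $f_0$ are taken at that scale. Writing $\partial=\partial/\partial\ln\mu^2$, one has $\partial c_1=b_0/4$ and $\partial f_0=b_0c_1/2+b_1/16$. Equation~\eqref{eq:four} then satisfies $\partial F^{(3)}\doteq\frac34b_0F^{(2)}+\frac18b_1F^{(1)}$ through order $t^2$, as the scale independence of $\as F$ requires.

For $n_l=5$ and $\mu^2=-s$, where we may set $L=-\ell-i\pi$, the result reads
\begin{align}
F^{(3)}\doteq{}&-57.72\,\ell-(551.1+453.2\,L)\,t\nonumber\\
&-\big[16.11\,L^3+95.06\,L^2+732.8\,L+116.9\,\ell^2+(58.98-13.16f_0)\,\ell\big]t^2+\dots
\end{align}
At $t^2=0.1$, about 18~GeV below threshold, the three groups of terms have moduli of about 130, 680 and 410, leaving out the $f_0$ term. The new terms are thus comparable to the earlier ones. For $\as=0.1$, each of these numbers amounts to about 1\% of the Born amplitude or less. They only indicate the size of the four-loop correction, since $A_0$ and $A_1$ are missing.

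We now turn to the \ms{} scheme. Let $m=m_t(\mu_m)$ be the running mass and $\tau=1-s/(4m^2)$. At fixed $\mu^2/s$, each $F^{(n)}$ depends on the mass only through $t^2$, and
\begin{equation}
t^2=\tau+(1-\tau)\Delta,\qquad \Delta=1-\frac{m^2}{M^2}=2d_1a_s+\Ord(a_s^2),\qquad d_1=\frac43+\ln\frac{\mu_m^2}{m^2}.
\label{eq:shift}
\end{equation}
The fixed-order \ms{} coefficients $\bar F^{(n)}$ follow by expanding in $a_s$ at fixed $\tau$. The SV cross section is the expansion of $|F|^2$ times a mass-independent factor, which is known through N$^3$LO~\cite{dFM,CCFFG}.

The only four-loop quantity in the N$^3$LO difference between the two schemes is therefore
\begin{equation}
2a_s^3\,{\rm Re}\Big[F^{(0)*}F^{(3)}\Big|_{t^2\to\tau}-F^{(0)*}F^{(3)}\Big].
\end{equation}
In the threshold region, $|\tau|,|t^2|=\Ord(a_s)$, the constants $A_0$ and $A_1$ enter this expression multiplied by $t^2-\tau=\Ord(a_s)$. The remainder in eq.~\eqref{eq:four} is smaller still. Thus eq.~\eqref{eq:four} and the known lower orders determine the N$^3$LO$_{\rm SV}$ scheme difference there up to $\Ord(a_s^4)$ relative to the Born term. The nrNLO result alone would leave an error of order $a_s^4\ln^3a_s$.

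This fixed-order difference is singular. In $\bar F^{(n)}$, the coefficient $F^{(j)}$ is differentiated at most $n-j$ times, and so contributes at most $\tau^{(3+j)/2-n}$ times logarithms. For $n\ge2$ and $d_1\neq0$ the strongest singularity comes from $j=0$ and cannot cancel:
\begin{equation}
\bar F^{(n)}\sim2\pi\binom{3/2}{n}(2d_1)^n\,\tau^{3/2-n}\qquad(\tau\to0).
\label{eq:sing}
\end{equation}
Including the next term, we have
\begin{align}
\bar F^{(2)}&=\frac{3\pi d_1^2}{\sqrt\tau}+2\pi^2C_Fd_1\ln\tau+\Ord(1),\\
\bar F^{(3)}&=-\frac{\pi d_1^3}{\tau^{3/2}}+\frac{2\pi^2C_Fd_1^2}{\tau}+\Ord(\tau^{-1/2}).
\end{align}
Because $F^{(0)}=2$ at threshold, eq.~\eqref{eq:sing} is also the leading coefficient of $a_s^n$ in the ratio of the cross section to its Born value as $\tau\to0^+$. The \ms{} cross section is hence unbounded just below $m_H^*=2m$ at NNLO, and not integrable at N$^3$LO. At NNLO the rise is narrow and partly masked by the logarithm. Ref.~\cite{Maz} noticed rapid variations in this region, but the finite maxima quoted there are not upper bounds.

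Higher fixed orders do not help. The terms~\eqref{eq:sing} come from the binomial series of $[\tau+(1-\tau)\Delta]^{3/2}$. As a series in $\Delta>0$, it diverges for
\begin{equation}
\frac{2m}{\sqrt{1+\Delta}}<m_H^*<2M .
\end{equation}
For $M=172.5$~GeV and $m=162.9$~GeV this is the range from about 310 to 345~GeV. The decrease of the scheme difference seen up to NNLO cannot be extrapolated in this window.

It is well known that the position of a threshold should not be expanded around the \ms{} mass (see, e.g., refs.~\cite{Beneke,DelPio}). Equations~\eqref{eq:main} and \eqref{eq:four} let us avoid this expansion with a controlled error. For $n=2,3$ write the matched form factor as
\begin{equation}
F_n=N_n(t^2)+\sum_{j=0}^na_s^jR_j(t^2),\qquad R_j=F^{(j)}-N_n^{(j)},
\end{equation}
where $N_n^{(j)}$ is the coefficient of $a_s^j$ in $N_n$. We require $N_n$ to contain all non-analytic terms of $F^{(j)}$ through the power $t^{2(n+1-j)}$, for $j\le n$.

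For $n=2$ we can take $N_2=N$. For $n=3$ we add to $N$ the remaining non-analytic terms of order $t^7$ at one loop, $t^5$ and $t^6$ at two loops, and $t^4$ at three loops. These are contained in the known exact results. At four loops the required terms are precisely those of eq.~\eqref{eq:four}.

We define the \ms{} counterpart $\bar F_n$ by re-expanding the $R_j$ at fixed $\tau$ through total order $a_s^n$, while using eq.~\eqref{eq:shift} unexpanded in $N_n$. As in ref.~\cite{Maz}, $M$ and $m$ are related by the conversion formula at a fixed high order. Then
\begin{equation}
\boxed{\;|\bar F_n-F_n|\le C_n\,a_s^{n+1},\qquad n=2,3,\;}
\label{eq:bound}
\end{equation}
where, for small $a_s$, the constant $C_n$ is independent of $a_s$ and of $m_H^*$ in a fixed interval around the threshold.

To prove this, note that every non-analytic term left in $R_j$ has the form $(t^2)^p\ell^i$ with $p>n+1-j$. So $R_j$ has $n+1-j$ continuous derivatives in $t^2$ across the threshold. The same holds for $\varphi_j(a_s)=R_j\big(\tau+(1-\tau)\Delta(a_s)\big)$ as a function of $a_s$, with bounds uniform in $\tau$. The \ms{} result replaces $\varphi_j$ by its Taylor polynomial of degree $n-j$. Taylor's theorem gives eq.~\eqref{eq:bound} with
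\begin{equation}
C_n=\sum_{j=0}^n\frac{\sup\big|\varphi_j^{(n+1-j)}\big|}{(n+1-j)!}.
\end{equation}
For the fixed-order form factors, eq.~\eqref{eq:sing} shows that no finite $C_n$ exists.

The bound for $n=3$ holds for any values of $A_0$ and $A_1$, although evaluating $F_3$ itself would require them. In the matched predictions the scheme variation probes only the smooth part of the form factor. The resummed part is common to both schemes, and its own truncation error is of order $a_s^6$, up to logarithms, for $t\sim a_s$. For a stable top quark it has $P$-wave bound-state poles. A numerical application should include the top-quark width and express $M$ and $V_s$ through a threshold mass~\cite{Beneke}.

We close with a comment on Higgs boson pairs. The derivation used only that the final state is a colourless $0^{++}$ system coupled to the top-quark pair at short distances. It therefore applies to the $J=0$ partial wave of $gg\to HH$, box diagrams included. The functions $G_C$, $G_V$, $U$ and the constant $c_8$ are unchanged, while the normalization, $c_1$, $c_2$ and the coefficient of $t^2$ depend on the process. In particular, the three-loop coefficient of $t^3\ell$ in this partial wave is $f_1$ times the one-loop coefficient of $t^3$, with $f_1=-17.77$ for $n_l=5$. We have not treated the $J=2$ wave.

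\section{Conclusions}
\label{sec:conc}

We have studied off-shell Higgs boson production near the $t\bar t$ threshold, where the NNLO top-quark mass scheme uncertainty is largest. We derived the resummed form factor at nrNNLO. Besides the corrections to the singlet Green function, it contains an ultrasoft transition from a colour-octet $^3S_1$ pair. This term relates a three-loop coefficient of the form factor to a one-loop quarkonium amplitude, and the two published results satisfy the relation to the full available precision.

The resummation gives all terms of the four-loop form factor that have a singular mass derivative. These extend the comparison of the OS and \ms{} schemes in the threshold region to N$^3$LO$_{\rm SV}$, up to $\Ord(\as^4)$. At fixed order the difference between the schemes is unbounded from NNLO onwards, so it does not measure the accuracy of the OS result there. After matching, it is uniformly of the first neglected order.

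We have not computed the smooth part of the four-loop form factor or hadron-level distributions, and our results do not address the high-mass tail. The next steps are a numerical implementation with the top-quark width and the extension to the $J=2$ wave in Higgs boson pair production.

\begin{thebibliography}{99}
\bibitem{Spira} M.~Spira, A.~Djouadi, D.~Graudenz and P.~M.~Zerwas, Nucl.\ Phys.\ B 453 (1995) 17, hep-ph/9504378.
\bibitem{HPU} R.~V.~Harlander, M.~Prausa and J.~Usovitsch, JHEP 10 (2019) 148, arXiv:1907.06957.
\bibitem{CN} M.~Czakon and M.~Niggetiedt, \emph{Exact quark-mass dependence of the Higgs-gluon form factor at three loops in QCD}, arXiv:2001.03008.
\bibitem{DHS} J.~Davies, F.~Herren and M.~Steinhauser, arXiv:1911.10214.
\bibitem{Baglio} J.~Baglio et al., JHEP 04 (2020) 181, arXiv:2003.03227.
\bibitem{Maz} J.~Mazzitelli, \emph{NNLO study of top-quark mass renormalization scheme uncertainties in Higgs boson production}, arXiv:2206.14667.
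\bibitem{LNSW} Z.~L.~Liu, M.~Neubert, M.~Schnubel and X.~Wang, arXiv:2212.10447.
\bibitem{JJSU} S.~Jaskiewicz, S.~Jones, R.~Szafron and Y.~Ulrich, arXiv:2501.00587.
\bibitem{DelPio} C.~Del Pio, S.~Jaskiewicz, R.~von Kuk and R.~Szafron, \emph{Top-quark mass scheme uncertainties in Higgs boson pair production via gluon fusion}, arXiv:2610.20551.
\bibitem{MSY} K.~Melnikov, M.~Spira and O.~Yakovlev, Z.\ Phys.\ C 64 (1994) 401.
\bibitem{GMR} R.~Gr\"ober, A.~Maier and T.~Rauh, JHEP 03 (2018) 020, arXiv:1709.07799.
\bibitem{BPR} M.~Beneke, J.~Piclum and T.~Rauh, Nucl.\ Phys.\ B 880 (2014) 414, arXiv:1312.4792.
\bibitem{PP} A.~A.~Penin and A.~A.~Pivovarov, hep-ph/9904278.
\bibitem{MWZ} J.~P.~Ma, J.~X.~Wang and S.~Zhao, \emph{Breakdown of QCD factorization for $P$-wave quarkonium production at low transverse momentum}, arXiv:1405.3373.
\bibitem{Ozcelik} M.~A.~Ozcelik, \emph{Two-loop form factors for $P$-wave quarkonium production and decay}, arXiv:2501.04188.
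\bibitem{DGMRS} J.~Davies, R.~Gr\"ober, A.~Maier, T.~Rauh and M.~Steinhauser, Phys.\ Rev.\ D 100 (2019) 034017, arXiv:1906.00982.
\bibitem{BPSV} N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Rev.\ Mod.\ Phys.\ 77 (2005) 1423, hep-ph/0410047.
\bibitem{Schroder} Y.~Schr\"oder, Phys.\ Lett.\ B 447 (1999) 321, hep-ph/9812205.
\bibitem{MY} K.~Melnikov and A.~Yelkhovsky, Nucl.\ Phys.\ B 528 (1998) 59, hep-ph/9802379.
\bibitem{dFM} D.~de Florian and J.~Mazzitelli, JHEP 12 (2012) 088, arXiv:1209.0673.
\bibitem{CCFFG} S.~Catani, L.~Cieri, D.~de Florian, G.~Ferrera and M.~Grazzini, Nucl.\ Phys.\ B 888 (2014) 75, arXiv:1405.4827.
\bibitem{Beneke} M.~Beneke, Phys.\ Lett.\ B 434 (1998) 115, hep-ph/9804241.
\end{thebibliography}

\end{document}
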